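\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathbb P}
\newcommand{\CH}{\C{\mathrm H}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\ri}{\mathrm i}
\newcommand{\sH}{\mathsf H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\realpart}{\operatorname{Re}}
\newcommand{\impart}{\operatorname{Im}}

\begin{document}
\title{Complete Hopf Hypersurfaces in the Borderline Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
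\begin{abstract}
A Hopf hypersurface in complex hyperbolic space $\CH^n$ is called borderline
if its Hopf principal curvature equals that of a horosphere. Such hypersurfaces
are reached neither by Montiel's tubes nor by Ivey's d'Alembert formula.
We show that every complete one bounds an immersed union of horoballs, each of
which it touches along a convex cylinder. If its Gauss map has constant rank, it is
given globally by an explicit formula, whose data are an isotropic immersion into the
boundary sphere and a function satisfying a sharp differential inequality. Every
isotropic immersion occurs. The properly embedded hypersurfaces obtained from a closed
manifold form a space with the weak homotopy type of its space of isotropic embeddings.
In $\CH^2$, the deformation classes obtained from the circle are the Legendrian knot types.
\end{abstract}
\maketitle

\section*{Introduction}
Let $M$ be a real hypersurface in $\CH^n$, $n\ge2$, with unit normal $\nu$, and let
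$W$ be the tangent vector field which the complex structure carries to $\nu$. One
calls $M$ a {\em Hopf hypersurface} when $W$ is everywhere an eigenvector of the
shape operator. By a theorem of Ki and Suh \cite{KS}, the eigenvalue $\alpha$ is then
locally constant. We scale the holomorphic sectional curvature to be $-4$, and we take
all hypersurfaces to be smooth, connected and immersed.

The geometry of $M$ depends on how $|\alpha|$ compares with $2$, its value on a
horosphere. For $|\alpha|>2$, Montiel \cite{Mo}, following work of Cecil and Ryan
\cite{CR} in $\CP^n$, showed that $M$ lies on a tube over a complex submanifold
wherever its focal map has constant rank. For $|\alpha|<2$, Ivey \cite{I} built $M$
from two Legendrian submanifolds of the ideal boundary $S^{2n-1}$, by a formula of
d'Alembert type. These are the elliptic and hyperbolic ranges of the underlying
system of PDE.

Between them lies the parabolic value. We call a Hopf hypersurface {\em borderline}
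if $\alpha=2$ for one of the two unit normals, which is the one we then use. Neither
construction applies here, and classification theorems often exclude this case as
degenerate (see the discussion in \cite{Mu}). The horosphere is the only example with
constant principal curvatures \cite{B}. Other local examples were found by Ivey and
Ryan \cite{IR} in $\CH^2$, and by Cho, Kimura and Ortega \cite{CKO}, through a twistor
construction, in higher dimensions. We know of no earlier description of the complete
ones, and the purpose of this paper is to supply one.

Our first result, Theorem \ref{structure}, assumes nothing but completeness. It says
that $M$ is nowhere more curved than its tangent horosphere, that it bounds an immersed
union of its tangent horoballs, and that it touches each of them along a convex cylinder
of dimension at least $n$. Theorem \ref{mainthm} then identifies the whole of the open
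set where the Gauss map has maximal rank. It is given by formula \eqref{formula}, in
which the two Legendrian submanifolds of \cite{I} are replaced by one isotropic
submanifold, of any dimension from $0$ to $n-1$, and one function on it. The formula is
free of singularities exactly when inequality \eqref{adm} holds. This classifies the
properly immersed borderline Hopf hypersurfaces of constant rank.

The classification shows that there are a great many of these. Every isotropic immersion
occurs, and Theorem \ref{moduli} says that, over a closed manifold, deforming a properly
embedded one is the same problem as deforming an isotropic embedding. Thus
Legendrian knot theory is contained in the global theory of Hopf hypersurfaces.

Our method is to regard $M$ as an envelope of horospheres. In real hyperbolic space this
idea is due to Epstein \cite{E} (see also \cite{EGM}), and its use for a degenerate Gauss
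map parallels the Gauss parametrization of Dajczer and Gromoll \cite{DG}. Theorem
\ref{structure} is in the spirit of the Euclidean theorems of Hartman and Nirenberg
\cite{HN} and Sacksteder \cite{S}, and like them it rests on a lemma of Chern--Lashof type
\cite{CL}. We introduce the Gauss map in \S1 and derive the formula in \S2. The theorems
on complete hypersurfaces are proved in \S3, and \S4 treats embeddedness, topology and
the case $n=2$.

\section{Horospheres and the Gauss Map}
On $\C^{n+1}$ we use the forms
$$(z,w)=-\overline{z_0}w_0+\overline{z_1}w_1+\dots+\overline{z_n}w_n,\qquad
\langle z,w\rangle=\realpart(z,w),$$
and we regard $\C^n$ as the subspace $z_0=0$. The space $\CH^n$ is the quotient of
$Q=\{\langle z,z\rangle=-1\}$ by the unit scalars, and $[z]$ denotes the point determined
by a timelike vector $z$. A representative $z\in Q$ identifies the tangent space at $[z]$
with the Hermitian complement of $z$. For $z,w\in Q$ we have $\cosh d([z],[w])=|(z,w)|$.
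A map $\gamma$ into the unit sphere $S^{2n-1}\subset\C^n$ is {\em isotropic} if
$(\gamma,d\gamma)=0$, i.e., if it is tangent to the standard contact planes.

A nonzero null vector $\bn$ determines a Busemann function
$$b_\bn([z])=\log|(\bn,z)|,\qquad z\in Q,$$
a horosphere $H_\bn=\{b_\bn=0\}$ and an open horoball $O_\bn=\{b_\bn<0\}$. Each horosphere
comes from exactly one vector of the form
\begin{equation}\label{gauge}
\bn=e^\rho(1,\gamma),\qquad \rho\in\R,\quad \gamma\in S^{2n-1},
\end{equation}
and $\gamma$ is its {\em center}. Each point of $H_\bn$ has exactly one representative
$z\in Q$ with $(\bn,z)=-1$. The {\em inward ray} from this point is the unit-speed geodesic
\begin{equation}\label{ray}
z_s=e^{-s}z+(\sinh s)\,\bn,\qquad s\ge0.
\end{equation}
Along it $b_\bn=-s$, and for any $q$ we have
$b_\bn(q)=\lim_{s\to\infty}\bigl(d(q,[z_s])-s\bigr)$.

The same representatives identify $H_\bn$ with the real affine space
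$\{z:(\bn,z)=-1\}/\R\bn$, since each class meets $Q$ once. {\em Convexity in a horosphere
will always refer to this affine structure.} If we fix one such $z$, and let $\D$ be the
Hermitian complement of $z$ and $\bn$, then
\begin{equation}\label{coords}
(y,t)\longmapsto z+y+\bigl(\tfrac12|y|^2+\ri t\bigr)\bn,\qquad y\in\D,\ t\in\R,
\end{equation}
gives affine coordinates on $H_\bn$. A {\em ruling of codimension $j$} is a translate of
a subspace $\{y\perp P\}$, where $P\subset\D$ is a real $j$-plane which is totally real
(i.e., $P\perp\ri P$). Because $\D$ is canonically isomorphic to $\bn^\perp/\C\bn$, this
notion does not depend on $z$.

Now let $f:M\to\CH^n$ be any hypersurface with unit normal $\nu$, and write $f=[z]$.
The vector
$$\bn=z+\nu$$
is null and satisfies $(\bn,z)=-1$. We fix the phase of $z$ by requiring that $\bn$ have
the form \eqref{gauge}, so that $z,\nu,\bn,\gamma,\rho$ are globally defined on $M$. We call
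$\bn$ the {\em Gauss map}; the horosphere $H_{\bn(x)}$ is tangent to $M$ at $x$, with inward
normal $\nu$. We have $W=-\ri\nu$, and every tangent vector splits as $X=\eta(X)W+X'$ with
$X'\in\D$. Let $A=-\nabla\nu$ be the shape operator, and define the symmetric operator
$$BX=X+\eta(X)W-AX .$$
Then $M$ is a borderline Hopf hypersurface if and only if $BW=0$.

\begin{lemma}\label{gauss}
There is a real 1-form $\psi$ on $M$ such that
\begin{equation}\label{streq}
dz(X)=\ri\psi(X)z-\ri\eta(X)\bn+X',\qquad d\bn(X)=\ri\psi(X)\bn+BX.
\end{equation}
The hypersurface is borderline Hopf if and only if $\gamma$ is isotropic. In that case the
image of $B$ is a totally real subspace of $\D$, and $\ker B=\ker d\bn=\ker d\gamma$.
\end{lemma}
\begin{proof}
Write $dz(X)=X+\ri\omega(X)z$. The part of $d\nu(X)$ in the Hermitian complement of $z$ is
$-AX+\ri\omega(X)\nu$, and differentiating $(z,\nu)=0$ shows that the remaining part is
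$\ri\eta(X)z$. This gives \eqref{streq} with $\psi=\omega+\eta$. Consequently
$$e^{2\rho}(\gamma,d\gamma(X))=(\bn,d\bn(X))=(\nu,BX)=-\ri\langle BW,X\rangle,$$
which proves the second assertion. If $(\bn,d\bn)=0$, its exterior derivative gives
$\impart(BX,BY)=0$. Finally, if $d\gamma(X)=0$ then $BX\in\C\bn\cap\D=0$; and if $BX=0$
then $d\bn(X)=\ri\psi(X)\bn$, which must vanish because the zeroth coordinate of $\bn$ is
real.
\end{proof}

Thus $B$ vanishes on a horosphere, and in general it measures how much less curved $M$ is
than its tangent horosphere. On a borderline Hopf hypersurface the rank of $B$ is the rank
of the Gauss map, and is at most $n-1$. We call it simply the {\em rank}. It is constant
exactly when the principal curvature $1$ has constant multiplicity.

\section{A Parametric Formula}
Let $N$ be a connected manifold of dimension $k$, where $0\le k\le n-1$. A {\em pair} on $N$
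consists of an isotropic immersion $\gamma:N\to S^{2n-1}$ and a smooth function $\rho$.
We identify $T_uN$ with its image in $\C^n$. Lengths and covariant derivatives on $N$ refer
to the induced metric, and $\II$ is the second fundamental form of $\gamma$ in the sphere.
Let $\N\to N$ be the vector bundle whose fiber $\N_u$ is the real orthogonal complement of
$\C\gamma\oplus T_uN$ in $\C^n$. Differentiating the isotropy condition shows that $\N$
contains $\ri TN$ and the values of $\II$.

Put $\ell=(1,\gamma)$, $\ell^*=\frac12(1,-\gamma)$ and $\bn=e^\rho\ell$. For $v\in\N_u$ and
$t\in\R$ define
\begin{equation}\label{formula}
z=e^{-\rho}\Bigl(\ell^*+y+\bigl(\tfrac12e^{2\rho}+\tfrac12|y|^2+\ri t\bigr)\ell\Bigr),
\qquad y=\nabla\rho+v .
\end{equation}
Then $z\in Q$ and $(\bn,z)=-1$. The formula defines a map $\Phi=[z]$ from the
$(2n-1)$-dimensional manifold $\N\times\R$ to $\CH^n$, which we call the {\em envelope} of
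the pair. Comparing with \eqref{ray}, we see that replacing $\rho$ by $\rho+s$ moves each
point of the envelope a distance $s$ along its inward ray.

For $p\in\CH^n$ let $F_p(u)=b_{\bn(u)}(p)$, and for $v\in\N_u$ define a quadratic form on
$T_uN$ by
\begin{multline}\label{hess}
\sH_v(X,X)=\nabla^2\rho(X,X)-d\rho(X)^2+\tfrac12\bigl(e^{2\rho}+|d\rho|^2-1\bigr)|X|^2\\
+\tfrac12|v|^2|X|^2+\langle\ri X,v\rangle^2-\langle\II(X,X),v\rangle .
\end{multline}

\begin{prop}\label{envelope}
The envelope maps the fiber over $u$ diffeomorphically onto
$$R_u=\{p: F_p(u)=0,\ dF_p|_u=0\},$$
which is a ruling of codimension $k$ in $H_{\bn(u)}$. For $p=\Phi(u,v,t)$, the Hessian of
$F_p$ at $u$ is $\sH_v$, and $\Phi$ is an immersion at $(u,v,t)$ if and only if $\sH_v$ is
nondegenerate. Where this holds, $\Phi$ is a borderline Hopf hypersurface of rank $k$ with
Gauss map $\bn$, and the nonzero eigenvalues of $B$ are $e^{2\rho}/h_1,\dots,e^{2\rho}/h_k$,
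where the $h_i$ are the eigenvalues of $\sH_v$.
\end{prop}
\begin{proof}
As $y$ ranges over all vectors of $\C^n$ with $(\gamma,y)=0$, the expression for $z$ in
\eqref{formula} gives affine coordinates $(y,t)$ on $H_{\bn(u)}$. Fix such a point $p=[z]$,
and let $\zeta=\frac12e^{2\rho(u)}+\frac12|y|^2+\ri t$. The function
$\varphi=-e^{\rho(u)}(\ell,z)$ on $N$ equals $1$ at $u$, and near $u$ we have
$F_p=\rho-\rho(u)+\realpart\log\varphi$. The second derivative of $\gamma$ is
$\II(X,X)-|X|^2\gamma$, and $\gamma=\frac12\ell-\ell^*$. Hence, at $u$,
$$d\varphi(X)=-(X,y),\qquad \nabla^2\varphi(X,X)=(\zeta-\tfrac12)|X|^2-(\II(X,X),y).$$
So $u$ is a critical point of $F_p$ exactly when $y-\nabla\rho\in\N_u$. In that case the
Hessian $\nabla^2\rho+\realpart(\nabla^2\varphi-d\varphi^2)$ equals \eqref{hess}.

On $H_{\bn(u)}$ we have $dF_p|_u=-\langle d\bn,z\rangle$. Along the envelope, therefore,
$\langle\bn,dz\rangle=-\langle d\bn,z\rangle=0$, so that $\nu=\bn-z$ is a unit normal. For
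$Y\in T_uN$ let
$$LY=d\bn(Y)+(z,d\bn(Y))\,\bn .$$
This is the projection of $d\bn(Y)$ to $\D$ along $\C\bn$, and $|LY|=e^\rho|Y|$. Let $\xi$
be a tangent vector to $\N\times\R$, with projection $\dot u\in T_uN$. Differentiating the
identity $\realpart\bigl((d\bn(Y),z)/(\bn,z)\bigr)=0$ along $\xi$, we obtain
\begin{equation}\label{dphi}
\sH_v(\dot u,Y)=\langle LY,d\Phi(\xi)\rangle .
\end{equation}
Now $d\Phi$ maps the vertical vectors isomorphically onto the tangent space of $R_u$. By
\eqref{dphi} and a dimension count, this space is the orthogonal complement of $L(T_uN)$ in
$\nu^\perp$. It follows from \eqref{dphi} that $d\Phi$ and $\sH_v$ have kernels of the same
dimension.

Where $\Phi$ is an immersion, Lemma \ref{gauss} shows that it is borderline Hopf and that
$B\,d\Phi(\xi)=L\dot u$. Thus $B=L\sH_v^{-1}L^*$. Since $L^*L=e^{2\rho}$, the eigenvalues
are as stated.
\end{proof}

We call a pair {\em admissible} if, for every unit tangent vector $X$,
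\begin{equation}\label{adm}
2\nabla^2\rho(X,X)-2\,d\rho(X)^2+|d\rho|^2+e^{2\rho}
>1+|\II(X,X)|^2-\tfrac23\langle\II(X,X),\ri X\rangle^2 .
\end{equation}
When $k=0$ the condition is empty, and the envelope is a horosphere.

\begin{lemma}\label{positive}
For $u\in N$, the following are equivalent: $\Phi$ is an immersion at every point of the
fiber over $u$; the form $\sH_v$ is positive definite for all $v\in\N_u$; inequality
\eqref{adm} holds at $u$.
\end{lemma}
\begin{proof}
By \eqref{hess}, $\sH_v$ is positive definite when $|v|$ is large. Since $\N_u$ is connected,
the first two conditions are equivalent. For a unit vector $X$, put
$C=\langle\II(X,X),\ri X\rangle$ and write $v=a\,\ri X+v'$ with $v'\perp\ri X$. The second
line of \eqref{hess} becomes
$$\tfrac32a^2-Ca+\tfrac12|v'|^2-\langle\II(X,X),v'\rangle,$$
whose minimum is $\frac13C^2-\frac12|\II(X,X)|^2$. This gives \eqref{adm}.
\end{proof}

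\begin{remark}
The singular points on each ruling form the product of the $t$-axis with a compact real
algebraic set. If $N$ is compact, then $(\gamma,\rho+s)$ is admissible for large $s$, so all
singularities disappear under a parallel displacement toward the boundary.
\end{remark}

\section{Complete Hypersurfaces}
In this section $f:M\to\CH^n$ is a borderline Hopf hypersurface whose induced metric is
complete. Let $k$ be its maximal rank, and let $M_j$ be the interior of the set where the
rank is $j$. Since rank is lower semicontinuous, $M_0\cup\dots\cup M_k$ is dense. By a
{\em face} of $M$ we mean a connected component of a fiber of the Gauss map $\bn$. Let
$\U=M\times[0,\infty)$, and let
$$E:\U\to\CH^n,\qquad E(x,s)=\exp_{f(x)}(s\nu),$$
be the normal exponential map.

\begin{theorem}\label{structure}
Every complete borderline Hopf hypersurface has the following properties.
\begin{enumerate}
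\item[(a)] The operator $B$ is positive semidefinite.
\item[(b)] The map $E$ is an immersion. For each $x\in M$ it has a smooth section $\sigma_x$
over the entire horoball $O_{\bn(x)}$, whose image lies in the interior of $\U$ and contains
$\{x\}\times(0,\infty)$.
\item[(c)] The map $f$ takes each face homeomorphically onto a closed convex subset of the
corresponding horosphere.
\item[(d)] This convex set is a union of parallel rulings of codimension $k$.
\end{enumerate}
\end{theorem}

We begin by following the leaves of $\ker B$ in $M_j$. By Lemma \ref{gauss}, on a foliated
chart in $M_j$ the Gauss map descends to a pair on the $j$-dimensional space of plaques.
Since $\langle d\bn,z\rangle=0$, Proposition \ref{envelope} shows that $f=\Phi\circ\iota$ on
the chart, for a smooth map $\iota$ into $\N\times\R$. As $f$ is an immersion, $\iota$ is a
local diffeomorphism and $\Phi$ is an immersion on its image. Overlapping charts give the
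same pair, up to a local diffeomorphism of the spaces of plaques. Hence the ruling $R$, the
number $\rho$, and the eigenvalues $h_1\le\dots\le h_j$ of \eqref{hess}, regarded as
continuous functions on all of $R$, depend only on the leaf. The leaf is mapped into $R$ by a
local isometry, and the signature of $B$ is constant along it.

\begin{lemma}\label{leaves}
Let $\Sigma$ be a leaf in $M_j$. Then one of the following holds.
\begin{enumerate}
\item[(i)] The map $f:\Sigma\to R$ is a diffeomorphism, and $B\ge0$ on $\Sigma$.
\item[(ii)] The closure of $\Sigma$ contains a point of the closure of $\bigcup_{i>j}M_i$
at which $B$ has the same signature as on $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Sigma$ is complete, then $\Sigma\to R$ is a covering, and hence a diffeomorphism. So
$\Phi$ is an immersion along a whole fiber, and $B\ge0$ by Lemma \ref{positive} and
Proposition \ref{envelope}.

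Otherwise, $\Sigma$ contains a path of finite length with no limit in the leaf. It converges
in $M$ to a point $x_0$, and $f(x_0)\in R$. Along the path the $h_i$ tend to finite limits,
and these are nonzero because the eigenvalues $e^{2\rho}/h_i$ of $B$ stay bounded. So $B$ has
rank $j$ at $x_0$, with the same signature as on $\Sigma$. If $x_0$ were in $M_j$, the end of
the path would lie in a single plaque and would converge in $\Sigma$. Therefore every
neighborhood of $x_0$ meets the open set where the rank exceeds $j$, and $\bigcup_{i>j}M_i$ is
dense in that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(a) By Lemma \ref{leaves} and downward induction on $j$, we have $B\ge0$ on each $M_j$. The
assertion follows by continuity.

(b) By \eqref{ray} and \eqref{streq}, the pullback of the ambient metric by $E$ is
$$ds^2+e^{-4s}\eta(X)^2+\bigl|(e^{-s}+(\sinh s)B)X'\bigr|^2\ \ge\ ds^2+e^{-4s}|X|^2 .$$
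So $E$ is an immersion, and each slab $M\times[s_1,s_2]$ is complete in this metric. In
particular, every geodesic leaving $(x,s)$ exists, and stays in the interior of $\U$, for all
lengths less than $s$. Since the exponential maps of $\CH^n$ are diffeomorphisms, we obtain a
section of $E$ through $(x,s)$ over the open ball of radius $s$ about $E(x,s)$.

Two sections of $E$ over a connected set which agree at one point are equal. As $s\to\infty$
the balls increase to $O_{\bn(x)}$, so these sections fit together to give $\sigma_x$. By its
construction from exponential maps, $\sigma_x(q)$ is continuous in $(x,q)$. Moreover, the
function $s$ is 1-Lipschitz on $\U$, so that $s(\sigma_x(q))\ge s_0-d(q,E(x,s_0))$ for large
$s_0$. In the limit we get
\begin{equation}\label{support}
s\circ\sigma_x\ \ge\ -b_{\bn(x)}\qquad\text{on }O_{\bn(x)} .
\end{equation}

(c) Fix $x$ and write $\bn=\bn(x)$. Suppose that equality holds in \eqref{support} at a point
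$q$ of the inward ray from $p\in H_\bn$, and let $\sigma_x(q)=(x',s')$. The gradients of the
two sides agree at $q$, so the geodesic $E(x',\cdot)$ is this ray. Hence $f(x')=p$,
$\bn(x')=\bn$ and $\sigma_{x'}=\sigma_x$, and equality holds along the whole ray.

Let $K_x\subset H_\bn$ be the set of such points $p$. If $p_1$ denotes the point at distance
$1$ along the ray, then $K_x$ is defined by the equation $s(\sigma_x(p_1))=1$, and
$\sigma_x(p_1)=(x',1)$. So $K_x$ is closed, and $p\mapsto x'$ is a homeomorphism, inverse to
$f$, from $K_x$ onto the class $\{x':\sigma_{x'}=\sigma_x\}$. Each class is relatively open in
its fiber of the Gauss map, because the image of $\sigma_x$ is open. Once we know that $K_x$ is
convex, the classes are connected, and so they are the faces.

It suffices to prove that $K_x$ contains the midpoint $p$ of any two of its points $p^\pm$.
Use coordinates \eqref{coords} based at $p=[z]$, in which $p^\pm$ has coordinates
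$\pm(y,t)$. For a large number $a$, put
$$Z=z+2a\bn,\qquad Z^\pm=z+a\bn\pm(y+\ri t\bn).$$
Then $q=[Z]$ and $q^\pm=[Z^\pm]$ lie on the inward rays from $p$ and $p^\pm$. As $a\to\infty$
the depth $\tau=-b_\bn(q)=\frac12\log(1+4a)$ tends to infinity, while
$$\cosh d(q,q^\pm)=\frac{|1+3a\pm\ri t|}{\sqrt{(1+4a)(1+2a-|y|^2)}}$$
stays bounded. Fix $a>|y|^2+t^2$ so large that $d(q,q^\pm)<\tau$.

Let $\sigma_x(q)=(x',s')$ and $\bn'=\bn(x')$. By \eqref{support}, $-b_{\bn'}(q)=s'\ge\tau$. So
$\sigma_x$ and $\sigma_{x'}$ are both defined on the ball of radius $\tau$ about $q$, and they
agree there. Applying \eqref{support} to $x'$ gives
$$-b_{\bn'}(q^\pm)\le s(\sigma_x(q^\pm))=-b_\bn(q^\pm).$$
Since $(\bn,Z)=(\bn,Z^\pm)=-1$, we have shown that
\begin{equation}\label{compare}
|(\bn',Z^\pm)|\ \ge\ 1\ \ge\ |(\bn',Z)| .
\end{equation}
If $\bn'$ is a multiple of $\bn$, the two outer terms are equal. Then $s'=\tau$, and $p\in K_x$
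as required.

If not, then $(\bn,\bn')\ne0$, so a multiple of $\bn'$ has the form $\bmm=z+w+\zeta\bn$ with
$w\in\D$. Put $c=1+\overline\zeta$. Because $\bmm$ is null, $\realpart c=\frac12(1+|w|^2)$, and
we compute
$$(\bmm,Z)=-(c+2a),\qquad (\bmm,Z^\pm)=-(c+a)\pm\bigl((w,y)-\ri t\bigr).$$
Squaring \eqref{compare} and averaging over the two signs yields
$$|(w,y)-\ri t|^2\ \ge\ |c+2a|^2-|c+a|^2=a(1+|w|^2)+3a^2 .$$
But the left side is at most $(1+|w|^2)(|y|^2+t^2)$, which contradicts the choice of $a$.

(d) Let $\RR$ be the set of $x$ for which $K_x$ contains a ruling of codimension $k$ through
$f(x)$. A closed convex set containing an affine subspace is a union of translates of that
subspace, so $\RR$ is a union of faces. It is also closed. Indeed, if $x_i\to x$ with
$x_i\in\RR$, we may assume that the corresponding totally real $k$-planes converge, and then
the equation $s(\sigma_{x_i}(p_1))=1$ passes to the limit.

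We show by downward induction that $M_j\subset\RR$. A leaf of type (i) in Lemma \ref{leaves}
lies in $\RR$, because a totally real $j$-plane in $\D$ extends to a totally real $k$-plane. A
leaf of type (ii) lies in the same face as a point of the closure of $\bigcup_{i>j}M_i$, and so
it too lies in $\RR$. By density, $\RR=M$.
\end{proof}

We can now reconstruct the hypersurface from the image of its Gauss map.

\begin{theorem}\label{mainthm}
Let $M$ be a complete borderline Hopf hypersurface of maximal rank $k$. Then each component of
$M_k$ is, up to a diffeomorphism, the entire envelope of an admissible pair on a $k$-manifold
$N$, and the pair is unique up to a diffeomorphism of $N$. In particular, if the rank is
constant then $M$ itself is such an envelope.

Conversely, the envelope of any admissible pair is a borderline Hopf hypersurface of constant
rank. It is properly immersed, and hence complete, if $|\rho|+|d\rho|$ is a proper function on
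$N$; this condition is also necessary for properness. Every isotropic immersion belongs to an
admissible pair satisfying it.
\end{theorem}
\begin{proof}
Every leaf in $M_k$ is of type (i). It is open in its face by the constant rank theorem, and
closed there by Theorem \ref{structure}(c), so it is a face. Let $N$ be the space of leaves in
a component of $M_k$. On a small transversal the Gauss map is injective, so the transversal
meets each leaf at most once; these transversals give a smooth atlas on $N$. The quotient map
is open, and the equivalence relation $\sigma_x=\sigma_{x'}$ is closed by the continuity of
$\sigma$. Hence $N$ is Hausdorff.

The Gauss map descends to a pair on $N$, and the local maps $\iota$ combine to give a local
diffeomorphism from the component to $\N\times\R$. It is bijective by Lemma \ref{leaves}(i), and
the pair is admissible by Lemma \ref{positive}. Uniqueness holds because the pair is read off
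from the Gauss map.

The first assertion of the converse follows from Proposition \ref{envelope} and Lemma
\ref{positive}. If $o=[1,0,\dots,0]$, then \eqref{formula} gives
$$\cosh^2d(o,\Phi)=\bigl(\cosh\rho+\tfrac12e^{-\rho}(|d\rho|^2+|v|^2)\bigr)^2+e^{-2\rho}t^2,$$
from which the criterion for properness follows.

Finally, let $\gamma$ be any isotropic immersion. In terms of $w=e^{-\rho}$, inequality
\eqref{adm} reads
$$1+|dw|^2>2w\nabla^2w(X,X)+w^2\bigl(1+|\II(X,X)|^2-\tfrac23\langle\II(X,X),\ri X\rangle^2\bigr).$$
Take a locally finite partition of unity $\chi_1,\chi_2,\dots$ with compact supports. Choose
$\epsilon_i>0$ so that $\epsilon_i\bigl(\chi_i\sqrt{1+|\II|^2}+|\nabla^2\chi_i|\bigr)\le2^{-i-2}$,
and put $w=\sum\epsilon_i\chi_i$. Then the right side of the inequality is at most $3/16$. Also
$w$ tends to zero at infinity, so $\rho$ is proper.
\end{proof}

\begin{remark}
If $M$ is real-analytic, then $M_k$ is dense, so $M$ is the closure of a union of such
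envelopes.
\end{remark}

\section{Embedded Hypersurfaces}
We first show, again without any assumption on the rank, that under a mild condition an
embedded hypersurface bounds the actual union of its tangent horoballs.

\begin{prop}\label{embedded}
Let $M$ be a properly embedded borderline Hopf hypersurface, and assume that the closed tangent
horoballs do not cover $\CH^n$. (This holds whenever $\bn(M)$ is compact.) Then $E$ is a proper
embedding, $f(M)$ is the boundary of $\bigcup_xO_{\bn(x)}$, and the horospheres of distinct
faces have distinct centers.
\end{prop}
\begin{proof}
If $\bn(M)$ is compact, then so is $\gamma(M)$, and by Sard's theorem it omits some point of
$S^{2n-1}$. As $p$ tends to that point, $b_{\bn(x)}(p)\to+\infty$ uniformly in $x$. This proves
the statement in parentheses.

Let $o$ be a point lying in none of the closed horoballs. Then
$$s=-b_{\bn(x)}(E(x,s))<d(o,E(x,s)),$$
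and since $f$ is proper it follows that $E$ is proper. The complement of $f(M)$ has two
components, and the number of preimages under $E$ is finite and constant on each. It increases
by one when $f(M)$ is crossed in the direction of $\nu$, and it is zero at $o$. So it is zero on
one side and one on the other. The image of the interior of $\U$ is open, so it cannot meet
$f(M)$. Thus $E$ is injective. By Theorem \ref{structure}(b), the image of the interior is
$\bigcup_xO_{\bn(x)}$.

Suppose $\gamma(x)=\gamma(x')$. The two horospheres are then equal, since otherwise $f(x)$ or
$f(x')$ would lie in an open tangent horoball. As $E$ is injective, $\sigma_x=\sigma_{x'}$, and
so $x$ and $x'$ lie in the same face.
\end{proof}

Fix a closed connected manifold $N$ of dimension at most $n-1$. Let $\E(N)$ be the space of pairs
on $N$ whose envelope is an embedding, with the $C^\infty$ topology. By Theorem \ref{mainthm}, this
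is the space of properly embedded borderline Hopf hypersurfaces of constant rank whose space of
faces is identified with $N$.

\begin{theorem}\label{moduli}
If $(\gamma,\rho)\in\E(N)$, then $\gamma$ is an embedding. The map $(\gamma,\rho)\mapsto\gamma$ is
a surjective weak homotopy equivalence from $\E(N)$ to the space of isotropic embeddings of $N$ in
$S^{2n-1}$.
\end{theorem}
\begin{proof}
Let $\PP$ be the space of all pairs in which $\gamma$ is an embedding. It is the product of the
space of isotropic embeddings with a vector space. By Proposition \ref{embedded}, $\E(N)$ is
contained in $\PP$, and is preserved by $\rho\mapsto\rho+s$ for $s\ge0$. We claim that this
translation carries any compact subset of $\PP$ into $\E(N)$ when $s$ is large. The claim gives
surjectivity and the vanishing of all relative homotopy groups of $(\PP,\E(N))$, and so it implies
the theorem. All constants below can be chosen uniformly on the compact subset.

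The function $\delta(a,b)=|1-(a,b)|^{1/2}$ satisfies the triangle inequality on the closed unit
ball of $\C^n$ \cite[Prop.~5.1.2]{R}. Along a unit-speed isotropic curve $c$, the derivative of
$(c(0),c(r))$ is $(c(0)-c(r),c'(r))$, which has modulus at most $r$. On the sphere we also have
$\delta(a,b)^2\ge\frac12|a-b|^2$. Since $\gamma$ is an embedding, it follows that
\begin{equation}\label{bilip}
\delta(\gamma(u),\gamma(u'))\le d_N(u,u')\le C\,\delta(\gamma(u),\gamma(u')) .
\end{equation}
Identify $\CH^n$ with the open ball by writing points as $[1,p]$. Then $F_p$ differs by a constant
from $\rho+2\log\delta(\gamma,p)$. If $u''$ lies on a minimizing geodesic from $u$ to $u'$, then
\eqref{bilip} and the triangle inequality give
$$\delta(\gamma(u''),p)\le(1+2C)\max\{\delta(\gamma(u),p),\delta(\gamma(u'),p)\}.$$
Hence there is a constant $C'$, independent of $p$, such that
\begin{equation}\label{quasi}
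F_p(u'')\le\max\{F_p(u),F_p(u')\}+C' .
\end{equation}

Choose $s_0$ so that $(\gamma,\rho+s)$ is admissible for all $s\ge s_0$. By Proposition
\ref{envelope} and Lemma \ref{positive}, every critical point of $F_p$ in $\{F_p\le-s_0\}$ is a
nondegenerate local minimum. The downward gradient flow divides this compact set into relatively
open basins, so each of its components contains just one critical point.

Now let $s\ge s_0+C'$, and suppose that the envelope of $(\gamma,\rho+s)$ takes the value $p$ on
the fibers over $u$ and $u'$. Then $u$ and $u'$ are critical points of $F_p$ with value $-s$. By
\eqref{quasi} they lie in the same component of $\{F_p\le-s_0\}$, so $u=u'$. Since the envelope is
injective on each fiber, it is an injective proper immersion, and the claim is proved.
\end{proof}

To see which manifolds occur, we use Gromov's $h$-principle (see \cite{EM}). It implies that a
closed manifold whose complexified tangent bundle embeds in the trivial bundle of rank $n-1$ has
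an isotropic immersion in $S^{2n-1}$; by general position this may be taken to be an embedding.

\begin{cor}
A closed connected manifold $N$ is the space of faces of a properly embedded borderline Hopf
hypersurface of constant rank in $\CH^n$ if and only if $TN\otimes\C$ is isomorphic to a subbundle
of $N\times\C^{n-1}$. The hypersurface is then a vector bundle over $N$, and if $\dim N=n-1$ it is
diffeomorphic to $TN\times\R$.
\end{cor}
\begin{proof}
Sufficiency follows from Theorem \ref{moduli}. Conversely, an isotropic immersion embeds
$TN\otimes\C$ in the pullback of the contact bundle, and this pullback is trivial because the
immersion omits a point. If $\dim N=n-1$, then $\N=\ri TN$.
\end{proof}

We finish with the case $n=2$. Here a pair of positive dimension is a Legendrian curve in $S^3$
together with a function. If $\kappa$ is the geodesic curvature of the curve, and primes denote
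derivatives with respect to arclength, then \eqref{adm} becomes
\begin{equation}\label{ode}
2\rho''-(\rho')^2+e^{2\rho}>1+\tfrac13\kappa^2 .
\end{equation}
By Theorem \ref{moduli}, the path components of $\E(S^1)$ correspond bijectively to the oriented
Legendrian knot types. For instance, Chekanov \cite{Ch} found Legendrian knots with the same smooth
type, Thurston--Bennequin number and rotation number which are not Legendrian isotopic. Their
embedded envelopes lie in different components.

In this dimension the topology can be determined whether or not the rank is constant.

\begin{prop}
A complete borderline Hopf hypersurface $M$ in $\CH^2$ is homeomorphic to $\R^3$ or to
$S^1\times\R^2$. In the second case, if $M$ is properly embedded, then $\gamma(M)$ is a Legendrian
knot of class $C^1$.
\end{prop}
\begin{proof}
If some face is a whole horosphere, it is open and closed in $M$, and we are done. Otherwise $k=1$,
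and by Theorem \ref{structure} each face is a proper closed convex subset of $\R^3$ which contains a
plane. So each point of $M$ lies on exactly one ruling contained in its face. As in the proof of
part (d), a limit of such rulings is again one. Hence they vary continuously, and the relation of
lying on the same ruling is closed.

Locally, let $e$ be a continuous unit vector field in $\D$ normal to the rulings, and let $c$ be a
smooth arc with $c'(0)=e$. If $c(r)$ and $c(r')$ lie on one ruling, then
$\langle z(c(r'))-z(c(r)),e(c(r))\rangle=0$. For $r,r'$ near $0$ this forces $r=r'$. So the
coordinates \eqref{coords} on the rulings through $c$ give a continuous injection of
$(-\epsilon,\epsilon)\times\R^2$ into $M$, which is open by invariance of domain. Thus $M$ is an
affine plane bundle over a connected Hausdorff 1-manifold. Since $M$ is orientable, the first
assertion follows.

In the second case $\bn(M)$ is compact, so Proposition \ref{embedded} applies. The map induced by
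$\gamma$ on the circle of rulings therefore identifies two points only when they belong to one face,
and a face gives a point or a closed arc of this circle. So $\gamma(M)$ is a simple closed curve.
By Theorem \ref{structure}(a) we have $BX=\beta\langle X,e\rangle e$ with $\beta\ge0$, and
\eqref{streq} gives
$$d\gamma(X)=\exp(-\rho)\,\beta\,\langle X,e\rangle\,T,$$
where $T$ is the unit vector in $\C^2$ congruent to $e$ modulo $\C\bn$. The vector $T$ is continuous,
and is locally constant on each face. Hence the arclength parametrization of the curve has the
continuous derivative $T$, which lies in the contact plane.
\end{proof}

\begin{remark}
The rank of a complete example need not be constant. Let $\gamma(u)=(\cos u,\sin u)$, and let $u(r)$
be a smooth, nonconstant, nondecreasing function whose derivative $\dot u$ has compact support. In
the expression for $z$ in \eqref{formula}, take
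$$u=u(r),\qquad \rho=\rho_0+\int_0^r r\dot u\,dr,\qquad y=(r+\ri v)\gamma'(u),$$
with parameters $(r,v,t)\in\R^3$. Then $\langle d\bn,z\rangle=0$ everywhere. Where $\dot u>0$ this is
an envelope, and \eqref{ode} reads $2/\dot u-r^2+e^{2\rho}>1$, which holds if $\rho_0$ is large. Where
$\dot u=0$, the differential of $z$ is that of a parametrized horosphere. We obtain a properly immersed
borderline Hopf hypersurface which contains two half-horospheres and has rank one wherever $\dot u>0$.
\end{remark}

\section*{Conclusion}
Two questions are left open here. When the rank varies, Theorem \ref{structure} describes the
hypersurface but does not parametrize all of it, and we have not determined which singular isotropic
sets can occur as $\gamma(M)$. Also, for an admissible pair whose envelope is not proper, we have no
explicit test on $N$ for completeness. Regarding the comparison of singularities suggested in
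\cite{I}, formula \eqref{hess} locates all the singular points of a borderline envelope. It would be
interesting to see how they arise as limits of the singularities of tubes, and of the d'Alembert
formula, as $\alpha$ tends to $2$ from either side.

\end{document}
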